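\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title{Branching laws modulo $p$ for general linear groups}
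\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70, 11S25}

\begin{abstract}
We prove a finiteness theorem, an Euler--Poincar\'e formula and a vanishing theorem for the restriction from $\GL_{n+1}$ to $\GL_n$ of the smooth mod $p$ representations built from characters and from supersingular representations of $\GL_2(\Q_p)$. Finiteness is proved for all spherical subgroups of products of general linear groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be an extension of $\Q_p$ of finite degree $f$, and put $G_n=\GL_n(F)$. The branching problem for $G_n\subset G_{n+1}$ asks for the spaces $\Ext^i_{G_n}(\pi,\sigma)$, where $\pi$ and $\sigma$ are irreducible smooth representations of $G_{n+1}$ and $G_n$. Much is known for complex representations. In degree zero the dimension is at most one \cite{AGRS}. Prasad \cite[Theorem 4.2]{Pr} proved that all the spaces are finite dimensional, and that
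$$\EP(\pi,\sigma)=\sum_i(-1)^i\dim\Ext^i_{G_n}(\pi,\sigma)$$
is the product of the dimensions of the spaces of Whittaker functionals of $\pi$ and $\sigma$. Chan and Savin \cite{CS} proved his conjecture that only degree zero contributes when $\pi$ and $\sigma$ are generic. Finiteness of Ext groups for other spherical subgroups is studied in \cite{AS}.

This paper concerns the same problem for representations over $k=\overline{\FF}_p$, which are the ones relevant to the $p$-adic Langlands program. Here degree zero says very little. In response to a question of Harris, Morra \cite{Mo} showed that an infinite dimensional irreducible admissible representation of $\GL_2(\Q_p)$ has no linear form equivariant under a nonsplit torus. Further vanishing results for toric periods and multilinear forms on $\GL_2$ are in \cite{Fa}, \cite{LWY} and \cite{WY}.

The work closest to ours is that of Chen and Wang \cite{CW}. For $p\geq5$ they study the higher Ext groups, in both orders, between a representation of $\GL_2(F)$ and a character of a maximal torus. They treat the principal and special series and, if $F=\Q_p$, the supersingular representations. For the split torus this is the case $n=1$ of the branching problem, and they find that $\EP(\pi,\sigma)$ is $(-1)^f$ in the first two cases and $-2$ in the third. For $n\geq2$ we know of no earlier result of this kind, even on finite dimensionality.

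We consider all $n$, and the category $\CC(G_n)$ of representations of finite length whose irreducible constituents arise by parabolic induction from characters and, if $F=\Q_p$, from supersingular representations of $\GL_2(\Q_p)$. The other supersingular representations of general linear groups have not been classified, and we prove nothing about them. On $\CC(G_n)$ there is an additive function $d$, defined in Section \ref{prelim}, which for $\GL_2(\Q_p)$ is the dimension of the Galois representation given by Colmez's functor. It takes the place of the Whittaker dimension: if $G_n$ has no element of order $p$, then
$$\EP(\pi,\sigma)=(-1)^{fn(n+1)/2}\,d(\pi)\,d(\sigma).$$

The usual tools are missing in characteristic $p$. The group $F$ has no nontrivial smooth character, so there are no Whittaker models and no Bernstein--Zelevinsky derivatives. Supersingular representations are not projective. What remains is the decomposition of an induced representation along orbits, which by the work of Heyer \cite{He1}, \cite{He2} is well behaved in the derived category; it is used in \cite{CW} for the principal series. In higher rank it leads to the homology of a stabilizer, usually not reductive, acting on a tensor product of several supersingular representations. We show that for the basic solvable stabilizers this homology is computed by the Galois cohomology of the tensor product of the corresponding Galois representations. Tate's Euler characteristic formula then accounts for the factor $d(\pi)d(\sigma)$. As in \cite{Pr}, the other terms need not vanish, but their Euler--Poincar\'e characteristics do.

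The results, all for odd $p$, are arranged as follows. Theorem \ref{tensor} is the comparison with Galois cohomology. Theorem \ref{finite} says that $\Ext^i_H(\pi,\rho)$ is finite dimensional for every spherical subgroup $H$ of a product $G$ of general linear groups, every $\pi$ in $\CC(G)$ and every finite dimensional $\rho$. Theorem \ref{main} is the formula above. Theorem \ref{vanishing} says that for $\pi$ and $\sigma$ in general position the Ext groups lie in the single degree $fn(n+1)/2$. Corollary \ref{banach} carries the last two results over to unitary $p$-adic Banach representations.

\section{Preliminaries}\label{prelim}

Throughout, $p$ is odd and representations are smooth representations over $k$, unless we say otherwise. An algebraic group and its group of rational points have the same name. Statements about dense orbits refer to an algebraic closure. We write $\ind$ for unnormalized compact induction and $\omega_\tau$ for the central character of $\tau$. Let $\varepsilon:F^\times\to\FF_p^\times$ send $x$ to the reduction of the unit part of $N_{F/\Q_p}(x)$. This is the mod $p$ cyclotomic character.

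Let $N$ be a closed normal subgroup of a $p$-adic Lie group $S$. Inflation from $S/N$ to $S$, as a functor between the derived categories of smooth representations, has a left adjoint $L_N$, which commutes with restriction to closed subgroups containing $N$ \cite[Theorem 3.2.3, Proposition 3.2.19]{He1}. Put $H_i(N,V)=H^{-i}(L_NV)$. The group $S/N$ acts on it by transport of structure, and
\begin{equation}\label{dual}
\Hom_k(H_i(N,V),E)=\Ext^i_N(V,E)
\end{equation}
for every vector space $E$ with trivial action. We say that $V$ has \emph{finite homology} for $S$ if each $H_i(S,V)$ is finite dimensional. If moreover almost all of them vanish, we write $\chi(S,V)$ for the alternating sum of their dimensions.

\begin{prop}\label{formal}
Homology has the following properties.
\begin{enumerate}
\item There is a spectral sequence $H_i(S/N,H_j(N,V))\Rightarrow H_{i+j}(S,V)$.
\item If $N$ acts trivially on $V'$, then $L_N(V\otimes V')=L_N(V)\otimes V'$. In particular
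$H_*(S\times S',V\boxtimes V')=H_*(S,V)\otimes H_*(S',V')$.
\item If $N$ is a unipotent algebraic group acting trivially on $V$, then $H_*(S,V)=H_*(S/N,V)$.
\item If a central element of $S$ acts on $V$ by a scalar other than $1$, then $H_*(S,V)=0$.
\end{enumerate}
\end{prop}

Part (1) is the identity $L_S=L_{S/N}L_N$. Parts (2) and (3) are \cite[Corollary 3.3.5, Example 3.4.24]{He1}. Part (4) holds because $S$ acts trivially on $H_*(S,V)$.

By Frobenius reciprocity, $H_*(H,\ind_S^HV)=H_*(S,V)$ if $S$ is open in $H$. For closed subgroups there is a shift. The dualizing complex of an algebraic group $S$ over $F$ is a power of $\varepsilon\circ\det\circ\mathrm{Ad}$ placed in degree $-f\dim S$, and the right adjoint of $\ind_S^H$ takes the dualizing complex of $H$ to that of $S$; see \cite[\S\S5.3--5.4]{HM} and \cite[\S2]{He2}. With \eqref{dual} this gives the following.

\begin{prop}\label{shapiro}
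Let $S\subset H$ be linear algebraic groups over $F$. There is a character $\delta$ of $S$, the composite of an algebraic character with $\varepsilon$, such that for all $V$
$$H_i(H,\ind_S^HV)\cong H_{i-f\dim(H/S)}(S,V\otimes\delta).$$
\end{prop}

\begin{prop}\label{easy}
Let $V$ be a representation of $S$.
\begin{enumerate}
\item Suppose that $S$ has a compact open normal subgroup with finitely generated, virtually abelian quotient. If $V$ is admissible, it has finite homology.
\item If $S$ is a linear algebraic group and $V$ is finite dimensional, it has finite homology.
\item If $S$ is connected reductive and has no element of order $p$, then $H_i(S,V)=0$ for large $i$.
\end{enumerate}
\end{prop}

\begin{proof}
The spectral sequence reduces (1) to a torsion-free pro-$p$ group $S$. There $H_i(S,V)\cong H^{\dim S-i}(S,V)$ by Poincar\'e duality. This is finite dimensional because the dual of $V$ is finitely generated over the noetherian ring $k[[S]]$.

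A unipotent group acts trivially on a finite dimensional representation, since it is divisible and acts by unipotent matrices, which have bounded order. So in (2) we may assume that $S$ is connected reductive. The chain complex of the extended building, tensored with $V$, is a finite resolution of $V$ by finite sums of representations induced from compact open subgroups. Thus (2) follows from (1). The same resolution gives (3), because the Iwasawa algebra of a compact $p$-adic Lie group without elements of order $p$ has finite global dimension.
\end{proof}

The next lemma is the counterpart in characteristic $p$ of \cite[Lemma 4.1]{Pr}. We shall need it for representations which are not admissible.

\begin{lemma}\label{centre}
Let $m\geq1$, and let $V$ be a representation of $G_m$ with a central character. If $\chi(G_m,V)$ is defined, it is zero.
\end{lemma}

\begin{proof}
Let $G^0\subset G_m$ consist of the matrices with unit determinant, and let $t$ generate $G_m/G^0\cong\Z$. The scalar matrix $p$ maps to a nonzero power of $t$ and acts on $H_j(G^0,V)$ by a scalar. So this $k[t]$-module is killed by a nonzero polynomial, and is a direct sum of finite dimensional cyclic modules. Hence the kernel and the cokernel of $t-1$ on it have the same dimension. They contribute to $H_{j+1}(G_m,V)$ and $H_j(G_m,V)$ respectively, and so they cancel.
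\end{proof}

We now describe the representations to be studied. A \emph{block} is either a character $\eta\circ\det$ of some $G_m$ or, if $F=\Q_p$, an irreducible supersingular representation of $\GL_2(\Q_p)$. The latter were classified by Breuil \cite{Br}. For a sequence of blocks $s=(\tau_1,\dots,\tau_a)$, let $I_s=\tau_1\times\dots\times\tau_a$ be the representation induced from the upper triangular parabolic subgroup. We call $I_s$ \emph{standard}.

A maximal run of adjacent character blocks with the same $\eta$ contributes to $I_s$ a twist of some $\ind_Q^{G_m}k$. Replace each such representation by its generalized Steinberg quotient, and call the resulting quotient $\pi_s$. The following is contained in Herzig's classification \cite[Theorem 1.1 and \S7]{Hz}.

\begin{prop}\label{herzig}
The $\pi_s$ are irreducible, admissible and pairwise nonisomorphic. The irreducible constituents of $I_s$, each of multiplicity one, are $\pi_s$ and the $\pi_{s'}$ with $s'$ obtained from $s$ by merging adjacent character blocks with the same $\eta$.
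\end{prop}

Let $\CC(G_n)$ be the category of representations of finite length whose constituents are among the $\pi_s$. For a product $G$ of general linear groups, define standard representations and $\CC(G)$ by taking external tensor products. By induction on the number of blocks, finite dimensionality and eventual vanishing of Ext groups pass from the standard representations to all of $\CC(G)$.

For a block $\tau$ put
$$d(\tau)=\begin{cases}1&\text{if $\tau$ is a character of $G_1$,}\\ 0&\text{if $\tau$ is a character of $G_m$ with $m\geq2$,}\\ 2&\text{if $\tau$ is supersingular.}\end{cases}$$
Set $d(\pi_s)=\prod_i d(\tau_i)$, and extend $d$ additively to $\CC(G_n)$. Thus $d$ is $1$ on the Steinberg representation and $0$ on the other generalized Steinberg representations. Proposition \ref{herzig} gives $d(I_s)=d(\pi_s)$.

Finally, Kohlhaase's duality turns branching into a question on homology.

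\begin{prop}\label{kohl}
Let $\sigma$ be a standard representation of $G_n$, induced from $Q$, with $r$ supersingular blocks. Put $c=f\dim(G_n/Q)+r$. There is a standard representation $\sigma^\dagger$ such that for every representation $\pi$ of $G_n$,
$$\Ext^i_{G_n}(\pi,\sigma)\cong H_{i+c}(G_n,\pi\otimes\sigma^\dagger)^*.$$
The blocks of $\sigma^\dagger$ have the same sizes and kinds as those of $\sigma$, and the inverse central characters up to powers of $\varepsilon$. If $d(\sigma)\neq0$, then $c=fn(n-1)/2$.
\end{prop}

\begin{proof}
The derived inner Hom $R\underline{\Hom}(V,k)$ has cohomology $S^i(V)=\varinjlim_J\Ext^i_J(V,k)$, the limit being over compact open subgroups \cite{SS}. For supersingular $\tau$, only $S^1(\tau)$ is nonzero, and $S^1$ is an involution on the supersingular representations which inverts central characters \cite[Theorem 5.13]{Ko}. On external tensor products of admissible representations the $S^i$ obey the K\"unneth formula, by Proposition \ref{formal}(2). They commute with induction from $Q$, up to a shift by $f\dim(G_n/Q)$ and a twist by the duality character of $Q$ \cite[Theorem 4.7]{Ko}. So there is a $\sigma^\dagger$ of the stated form with $R\underline{\Hom}(\sigma^\dagger,k)=\sigma[-c]$. Now use the adjunction with the tensor product, and \eqref{dual}.
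\end{proof}

\section{Tensor products and Galois cohomology}

In this section $F=\Q_p$. Let $P\subset\GL_2$ be the group of matrices $\left(\begin{smallmatrix}t&x\\0&1\end{smallmatrix}\right)$, and $N\cong\Q_p$ its unipotent radical. For $c\geq1$ put
$$P_c=\left\{\left(\begin{pmatrix}t&x_1\\0&1\end{pmatrix},\dots,\begin{pmatrix}t&x_c\\0&1\end{pmatrix}\right):\ x_1+\dots+x_c=0\right\}.$$
This is a group of dimension $c$. A character $\eta$ of $\Q_p^\times$ is regarded as a character of $P_c$ through $t$, and as a Galois character by class field theory, $p$ corresponding to a geometric Frobenius. To a supersingular $\tau$ corresponds an irreducible two dimensional representation $V_\tau$ of the Galois group of $\Q_p$. In Colmez's normalization, $\det V_\tau=\omega_\tau\varepsilon$.

\begin{thm}\label{tensor}
Let $\tau,\tau_1,\dots,\tau_c$ be supersingular. Then $H_*(N,\tau)=0$, and
$$\dim H_i(P_c,\tau_1\otimes\dots\otimes\tau_c\otimes\eta)=\dim H^{c+1-i}(\Q_p,V_{\tau_1}\otimes\dots\otimes V_{\tau_c}\otimes\eta).$$
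In particular $\chi(P_c,\tau_1\otimes\dots\otimes\tau_c\otimes\eta)=(-2)^c$.
\end{thm}

The proof uses Colmez's description of $\tau|_P$, which we first recall. Let
$$R=k\otimes_{\FF_p}\bigcup_m\FF_p[[X^{1/p^m}]].$$
This is a valuation ring with residue field $k$. Letting $x\in N$ act as $(1+X)^x$, we identify the smooth representations of $N$ with the torsion $R$-modules. The group $\Q_p^\times$ acts $k$-linearly on $R$ through its action on $N$. We write $\varphi$ for the action of $p$.

For a finite dimensional Galois representation $V$ over $k$, let $D(V)$ be its \'etale $(\varphi,\Gamma)$-module, with scalars extended to the fraction field of $R$. Then $\varphi$ is bijective on $D(V)$, which becomes a non-smooth representation of $P$. The functor $D$ commutes with tensor products, and $D(V\otimes\eta)=D(V)\otimes\eta$. The kernel and cokernel of $\varphi-1$ on $D(V)$ are $H^0(\Q_p(\mu_{p^\infty}),V)$ and $H^1(\Q_p(\mu_{p^\infty}),V)$, as representations of $\Gamma=\Z_p^\times$. This is known for the usual $(\varphi,\Gamma)$-module \cite{Hr}, and $D(V)$ is the direct limit of that module under $\varphi$.

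The space $D(V)$ is a filtered union of $\varphi$-stable finite dimensional vector spaces over local fields $k_0((X^{1/p^m}))$, with $k_0$ finite. Convergence will mean convergence in one of these. By a \emph{small lattice} we mean a $\Q_p^\times$-stable $R$-submodule $L$ which spans $D(V)$, and such that $\varphi^mz\to0$ for every $z\in L$. It meets each of the above spaces in an open subgroup. A tensor product of small lattices is again one.

Colmez's theorem \cite[Corollaire II.2.9]{Co}, see also \cite{Be}, gives
\begin{equation}\label{kirillov}
\tau|_P\cong D(V_\tau)/L,\qquad L=\{z:\varphi^mz\to0\},
\end{equation}
and this $L$ is a small lattice. (Colmez uses the completion of $D(V_\tau)$, modulo the vectors with $\varphi^mz$ bounded. The quotient is the same, because $V_\tau$ has no subrepresentation with abelian image.)

\begin{lemma}\label{lattice}
Let $L\subset D=D(V)$ and $L'\subset D'=D(V')$ be small lattices.
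\begin{enumerate}
\item $H_*(N,D/L)=0$.
\item Let $N^-=\{(x,-x)\}\subset N\times N$. Then $H_j(N^-,D/L\otimes_kD'/L')$ is zero for $j\neq1$. For $j=1$ it is $(D\otimes_RD')/(L\otimes_RL')$, as a representation of $P=(\Q_p^\times\ltimes N^2)/N^-$.
\item $\dim H_i(\Q_p^\times,D/L)=\dim H^{2-i}(\Q_p,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a domain the injective hull of a torsion module is torsion. So Ext groups of smooth representations of $N$ may be computed over $R$, and \eqref{dual} gives a canonical isomorphism $H_j(N,A)=\Tor^R_j(k,A)$. Since $R$ is a valuation ring, torsion-free modules are flat.

(1) The complex $L\to D$ is a flat resolution of $D/L$, and $k\otimes_RD=0$. For $z\in L$ we have $\varphi^mz\in XL$ for large $m$, so that $z\in X^{1/p^m}L$. Thus $k\otimes_RL=0$ as well.

(2) Put $B=D'/L'$. For each compact subgroup of $N$, the space $B$ is a union of finite dimensional unipotent subrepresentations. It follows that the action of $N^-$ makes $L\otimes_kB$ and $D\otimes_kB$ into torsion-free $R$-modules. They form a flat resolution of $D/L\otimes_kB$, equivariant for $\Q_p^\times\ltimes N^2$. Since $B$ is torsion, their $N^-$-coinvariants are $L\otimes_RB$ and $D\otimes_RB=0$. Finally $L\otimes_RB=(D\otimes_RD')/(L\otimes_RL')$.

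(3) The series $\sum_{m\geq0}\varphi^m$ inverts $1-\varphi$ on $L$. Therefore
$$H_b(p^\Z,D/L)=H^{1-b}(\Q_p(\mu_{p^\infty}),V).$$
Also $H_a(\Gamma,-)\cong H^{1-a}(\Gamma,-)$, as $p$ is odd. The spectral sequence for $p^\Z\subset\Q_p^\times$ and the Hochschild--Serre spectral sequence for $\Q_p(\mu_{p^\infty})/\Q_p$ thus have the same terms. Both have only two columns, so both degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
The first assertion follows from \eqref{kirillov} and part (1) of the lemma. For $c\geq2$, the group $N^-$ in the last two coordinates is normal in $P_c$, with quotient $P_{c-1}$. Applying part (2) $c-1$ times, we identify the homology in question with $H_{i-c+1}(\Q_p^\times,D/L)$, where $L$ is a small lattice in $D=D(V_{\tau_1}\otimes\dots\otimes V_{\tau_c}\otimes\eta)$. Part (3) gives the dimensions. The last assertion is Tate's formula $\sum_j(-1)^j\dim H^j(\Q_p,V)=-\dim V$.
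\end{proof}

\begin{remark}
For $c=1$ the calculation is a form of Herr's complex \cite{Hr}, and the resulting dimensions are those found in \cite{CW}. Over the complex numbers, the groups $P_c$ occur in Sakellaridis's treatment of tensor product $L$-functions for $\GL_2$ \cite{Sa}.
\end{remark}

\section{Finiteness for spherical subgroups}

An algebraic subgroup $H$ of a reductive group $G$ is \emph{spherical} if it has a dense orbit on the flag variety of $G$. It need not be reductive or connected.

\begin{thm}\label{finite}
Let $G$ be a product of general linear groups over $F$, and $H$ a spherical subgroup. For $\pi$ in $\CC(G)$ and a finite dimensional representation $\rho$ of $H$, the spaces $\Ext^i_H(\pi,\rho)$ are finite dimensional.
\end{thm}

We shall reduce to subgroups of $\PGL_2^r$ over $\Q_p$, and we begin by listing these. The solvable part of the following argument is a simple case of \cite{Av}.

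\begin{lemma}\label{list}
Let $S\subset\PGL_2^r$ be a connected subgroup over $\Q_p$ with a dense orbit on $(\PP^1)^r$. After conjugation by $\PGL_2(\Q_p)^r$, either $S$ contains the group $N$ of one factor as a normal subgroup, or the factors can be grouped so that $S$ is a direct product of subgroups of the following kinds:
\begin{enumerate}
\item[(a)] $P_c\subset\PGL_2^c$;
\item[(b)] a nonsplit torus in $\PGL_2$;
\item[(c)] the diagonal $\PGL_2\subset\PGL_2^c$, with $c\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of $S$ to a factor is either onto or solvable. In the first case it kills the radical of $S$, and in the second it kills a maximal semisimple subgroup. So $S$ is the direct product of these two groups, and they involve disjoint sets of factors. By Goursat's lemma, and because the automorphisms of $\PGL_2$ are inner, the semisimple group is conjugate to a product of diagonals. Each of these has dimension $3$, and so involves at most three factors.

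We may therefore suppose that $S=A\ltimes U$ with $A$ a torus and $U$ unipotent. Each projection is a nonsplit torus or lies in a rational Borel subgroup. The anisotropic part of $A$ maps trivially to the factors of the second kind, whereas $U$ and the split part of $A$ map trivially to those of the first. Having a dense orbit, the anisotropic part is the full product of the nonsplit tori, and we remove it.

Now we may suppose that $A$ is diagonal, and that $U$ is a linear subspace of $N^r$. Let $\alpha_i$ be the weight of $A$ on the $i$-th copy of $N$. The torus $A$ has a dense orbit on $N^r/U$, so its weights there, counted with multiplicity, are linearly independent. Group the indices according to the value of $\alpha_i$, and decompose $U$ accordingly. If $U$ contains no coordinate line, each of its summands is a hyperplane, whose equation involves all the coordinates in its group. Moreover the distinct $\alpha_i$ are then independent, so $A$ is a product of copies of $\Gm$, one for each group. Rescaling the coordinates makes $S$ a product of groups $P_c$.
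\end{proof}

Case (a) is covered by Theorem \ref{tensor}. For the other two we use the tree of $\PGL_2(\Q_p)$. For a vertex $v$, let $K_v$ be the corresponding conjugate of $1+pM_2(\Z_p)$. For an edge $e$, let $I_e$ be the corresponding pro-$p$ Iwahori subgroup. Given a supersingular $\tau$, consider the finite dimensional spaces $\tau_e=\tau^{I_e}$ and $\tau_v=\sum_{e\ni v}\tau_e$. For a subtree $\UU$ put $\tau(\UU)=\sum_{v\in\UU}\tau_v$. If $e$ is an edge at $v$, write $\tau(v,e)$ for $\tau(\UU)$, where $\UU$ is the half-tree separated from $v$ by $e$.

Choose coordinates in which the set of ends of this half-tree is $\Z_p\subset\PP^1(\Q_p)$. Then
$$I_e=\begin{pmatrix}1+p\Z_p&\Z_p\\p\Z_p&1+p\Z_p\end{pmatrix},\qquad K_v=\begin{pmatrix}1+p\Z_p&\Z_p\\p^2\Z_p&1+p\Z_p\end{pmatrix},$$
and $\tau(v,e)$ is the space called $M$ by Pa\v{s}k\=unas \cite{Pa}. He proves the following.
\begin{enumerate}
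\item[(i)] If $e$ joins $v$ and $v'$, then $\tau(v,e)$ and $\tau(v',e)$ have sum $\tau$ and intersection $\tau_e$ \cite[Theorem 1.2]{Pa}.
\item[(ii)] The space $\tau(v,e)$ is the direct sum of two $I_e$-stable subspaces, each isomorphic to $k((X))/k[[X]]$ as a representation of $N\cap I_e=\Z_p$ \cite[Lemma 4.6, Proposition 4.7, Lemma 4.10]{Pa}.
\item[(iii)] Every continuous homomorphism $I_e\to k$ which is trivial on the scalars is a linear combination of $g\mapsto g_{12}\bmod p$ and $g\mapsto p^{-1}g_{21}\bmod p$ \cite[Proposition 5.2]{Pa}.
\end{enumerate}
It follows from (i), by removing the extremal vertices of the support of a chain one at a time, that for any subtree $\UU$ the complex of oriented chains
\begin{equation}\label{chains}
0\to\bigoplus_{e\subset\UU}\tau_e\to\bigoplus_{v\in\UU}\tau_v\to\tau(\UU)\to0
\end{equation}
is exact.

Define $\lambda_e:K_v\to\FF_p$ by $\lambda_e(g)=g_{12}\bmod p$. It is the translation by which $g$ permutes the $p$ residue classes in $\Z_p$. As a linear form on $K_v/K_v^p\cong M_2(\FF_p)$, its kernel is the Borel subalgebra corresponding to $e$. Three distinct Borel subalgebras meet in the scalars. Hence the $\lambda_e$ attached to three distinct edges at $v$ are linearly independent.

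\begin{lemma}\label{transversal}
Let $\tau_1,\dots,\tau_m$ be supersingular, and let $e_1,\dots,e_m$ be edges at $v$. Let $J\subset K_v$ be a closed subgroup on which $\lambda_{e_1},\dots,\lambda_{e_m}$ are linearly independent. Then $\bigotimes_i\tau_i(v,e_i)$ is an admissible representation of $J$.
\end{lemma}

\begin{proof}
Let $M$ be one of the two summands in (ii), filtered by the subspaces $M_j=\ker X^{j+1}$. These are $I_e$-stable, by induction: the $I_e$-invariants of $M/M_{j-1}$ are nonzero and lie in the line $M_j/M_{j-1}$. For $g\in I_e$, the map $\gr_jM\to\gr_{j-1}M$ induced by $g-1$ is additive in $g$. By (iii) it equals $\lambda_e(g)X$ for $g\in K_v$.

Choose such a summand for each $i$, and give their tensor product the product filtration. On the associated graded space, $g-1$ induces $\sum_i\lambda_{e_i}(g)X_i$, where $X_i$ acts on the $i$-th factor. So the leading term of a $J$-invariant vector is killed by every $X_i$, and therefore has degree zero. The invariants of the pro-$p$ group $J$ are thus one dimensional, which implies admissibility.
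\end{proof}

For $p\geq5$ the first part of the next lemma is known; see \cite{Mo} and \cite{CW}.

\begin{lemma}\label{reductive}
Let $\tau,\tau_1,\dots,\tau_c$ be supersingular.
\begin{enumerate}
\item The restriction of $\tau$ to a nonsplit maximal torus $T$ of $\GL_2(\Q_p)$ is admissible.
\item If $c\leq3$ and $\rho$ is finite dimensional, then $\rho\otimes\tau_1\otimes\dots\otimes\tau_c$ has finite homology for $\GL_2(\Q_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\UU$ be the vertex or closed edge stabilized by $T$. Then $\tau$ is the sum of $\tau(\UU)$ and of the $\tau(v,e)$, where $e$ runs over the edges leaving $\UU$ and $v\in\UU$. The group $T$ is transitive on $\PP^1(\Q_p)$. So it permutes these edges transitively, and the stabilizer $T_e$ is transitive on the ends beyond $e$. As $T$ is commutative, $T_e$ fixes all these edges, and hence every edge at $v$. Thus $T_e=\Q_p^\times(T\cap K_v)$, and $\lambda_e$ is nonzero on $T\cap K_v$. Now apply Lemma \ref{transversal}.

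(2) By \eqref{chains}, $\tau_i$ has a resolution $C(\tau_i)$ by compact inductions of finite dimensional representations of the stabilizers of a vertex and of an edge. For $c\leq2$, tensor $C(\tau_1)$ with the remaining factors, whose product is admissible, and use Proposition \ref{easy}(1).

For $c=3$, consider the resolution $C=C(\tau_1)\otimes C(\tau_2)\otimes C(\tau_3)$. Its summands are indexed by triples $(z_1,z_2,z_3)$ of cells of the tree. Regard cells as vertices of the barycentric subdivision. A triple then has a median: the unique cell $z$ such that those $z_i$ which differ from $z$ lie in distinct components of the complement of $z$. When an edge $z_i$ is replaced by one of its endpoints, a median which is a vertex does not change. A median which is an edge either does not change or becomes a vertex. So there is an equivariant exact sequence of complexes
$$0\to\bigoplus_vC_v\to C\to\bigoplus_eC_e\to0,$$
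where $C_z$ consists of the summands with median $z$. By Proposition \ref{easy}(1), it is enough to show that the homology of each $C_z$ is admissible for the stabilizer of $z$.

Filter $C_v$ by the number of $z_i$ different from $v$. By \eqref{chains}, the homology of a graded piece is a finite sum of tensor products of spaces $\tau_{i,v}$ and $\tau_i(v,e_i)/\tau_{i,e_i}$, with the $e_i$ distinct. These are admissible for $K_v$ by Lemma \ref{transversal}.

Let $e$ join $v$ and $v'$, and filter $C_e$ by the number of $z_i$ equal to $e$. This time we get tensor products of spaces $\tau_{i,e}$, at most one space $\tau_i(v,e)$, and at most one space $\tau_j(v',e)$. The last is the sum of $\tau_{j,v}$ and of the $\tau_j(v,e')$ with $e'\neq e$. So Lemma \ref{transversal} applies again.
\end{proof}

\begin{prop}\label{cuspidal}
Let $S\to\GL_2^r$ be a homomorphism of linear algebraic groups over $\Q_p$, such that $S$ has a dense orbit on $(\PP^1)^r$. Let $\tau=\tau_1\boxtimes\dots\boxtimes\tau_r$ with the $\tau_i$ supersingular, and let $\rho$ be a finite dimensional representation of $S$. Then $\rho\otimes\tau$ has finite homology for $S$.
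\end{prop}

\begin{proof}
Replace $S$ by $S\times\Gm^r$, where $\Gm^r$ maps to the centre of $\GL_2^r$ and acts on $\rho$ by $\omega_\tau^{-1}$. By the K\"unneth formula this can only enlarge the homology. So we may assume that the image of $S$ contains the centre.

Let $S_0$ be the kernel. Then $H_j(S_0,\rho\otimes\tau)=H_j(S_0,\rho)\otimes\tau$, and $H_j(S_0,\rho)$ is finite dimensional by Proposition \ref{easy}(2). The group $S(\Q_p)/S_0(\Q_p)$ is open and of finite index in the rational points of the image \cite{BS}. Using the spectral sequence, and inducing the finite dimensional coefficients, we reduce to $S\subset\GL_2^r$. We may then replace $S$ by its identity component and assume $\rho$ irreducible.

Now $S$ is the inverse image of one of the groups in Lemma \ref{list}. If it contains the group $N$ of one factor as a normal subgroup, the homology is zero by Theorem \ref{tensor}. Otherwise $S$ is a direct product and $\rho$ is an external tensor product, so we may consider each factor separately. Apart from central copies of $\Gm$ acting by characters, the factors are $P_c$, a nonsplit maximal torus, and a diagonal $\GL_2$. For $P_c$ the representation $\rho$ is a character and Theorem \ref{tensor} applies. The other two are covered by Lemma \ref{reductive} and Proposition \ref{easy}(1).
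\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume that $\pi$ is standard, induced from a parabolic subgroup $Q$, with $r$ supersingular blocks. We must show that $\pi\otimes\rho^*$ has finite homology for $H$. A spherical subgroup has finitely many orbits on the flag variety \cite{Bi}. Hence $H(F)$ has finitely many orbits on $(G/Q)(F)$ \cite{BS}, and these are locally closed. So $\pi|_H$ has a finite filtration whose quotients are compactly induced from the stabilizers $S$, acting on the inducing representation.

Each $S$ has finitely many orbits on the fibre of the flag variety over the corresponding point of $G/Q$. It therefore has a dense orbit on the product $(\PP^1)^r$ of the flag varieties of the supersingular blocks. We conclude by Proposition \ref{shapiro}, together with Proposition \ref{cuspidal} if $r>0$ and Proposition \ref{easy}(2) if $r=0$.
\end{proof}

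\section{Restriction from $\GL_{n+1}(F)$ to $\GL_n(F)$}\label{branching}

We come to the Euler--Poincar\'e formula. The hypothesis that $G_n$ has no element of order $p$ serves only to make the alternating sum finite. For $F=\Q_p$ it says that $p>n+1$.

\begin{thm}\label{main}
Let $\pi$ be in $\CC(G_{n+1})$ and $\sigma$ in $\CC(G_n)$. Then the spaces $\Ext^i_{G_n}(\pi,\sigma)$ are finite dimensional. If $G_n$ has no element of order $p$, they vanish for large $i$, and
$$\EP(\pi,\sigma)=(-1)^{fn(n+1)/2}\,d(\pi)\,d(\sigma).$$
\end{thm}

The proof requires a description of the stabilizers of pairs of flags. Write $W=F^n$, and let $G_n=\GL(W)$ act on $W\oplus Fe_0$, fixing $e_0$. A \emph{configuration} is a pair $x=(\Fl,\Fl')$ of increasing partial flags, $\Fl$ in $W\oplus Fe_0$ and $\Fl'$ in $W$. It is \emph{complete} if both flags are. Let $S_x\subset G_n$ be its stabilizer.

As in \cite{MWZ}, we place configurations in an additive category. An object consists of two finite dimensional spaces $W$ and $\Lambda$, a filtration of $W\oplus\Lambda$ and a filtration of $W$. A morphism is a pair of linear maps preserving the filtrations. This is a Krull--Schmidt category. Two filtrations of one space can be split simultaneously, so the indecomposable objects with $\Lambda=0$ are the lines $E_{ij}$, whose filtrations jump at $i$ and at $j$. Therefore
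$$x=x_0\oplus\bigoplus_{i,j}E_{ij}^{\,m_{ij}},$$
where $x_0$ is indecomposable and has $\dim\Lambda=1$. The ring $\End(x_0)$ is local, and its action on $\Lambda$ identifies its residue field with $F$. It follows that
\begin{equation}\label{levi}
S_x=M_x\ltimes U_x,\qquad M_x=\prod_{i,j}\GL_{m_{ij}},
\end{equation}
where $U_x=1+\mathrm{rad}\,\End(x)$ is unipotent. The factor $\GL_{m_{ij}}$ acts on each of $\gr_i\Fl$ and $\gr_j\Fl'$ by the sum of the tautological representation and a trivial one. It acts trivially on the other graded pieces.

\begin{lemma}\label{open}
Over any extension of $F$, the complete configurations with unipotent stabilizer form a single orbit $\Omega$, and their stabilizers are trivial.
\end{lemma}

\begin{proof}
For a basis $b_1,\dots,b_n$ of $W$, consider the configuration
\begin{equation}\label{normal}
\Fl_i=\langle e_0+b_1+\dots+b_n,\ b_1,\dots,b_{i-1}\rangle,\qquad\Fl'_j=\langle b_n,\dots,b_{n+1-j}\rangle.
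\end{equation}
An element of its stabilizer preserves two opposite flags of $W$, so it is diagonal. It also fixes $b_1+\dots+b_n$, so it is trivial.

Conversely, let $x$ be complete with all $m_{ij}=0$. For $0\leq i\leq n$ put $A_i=\Fl_{i+1}\cap W$, and let $B_i$ be the projection of $\Fl_i$ to $W$. Then $\dim A_i\geq i\geq\dim B_i$. For a subspace $A\subset W$, let $J(A)$ be the set of $j$ with $A\cap\Fl'_j\not\subset\Fl'_{j-1}$. It has $\dim A$ elements.

Suppose that $j$ lies in $J(A_i)$ but not in $J(B_i)$. Choose $w\in A_i\cap\Fl'_j$ outside $\Fl'_{j-1}$. Then $w\notin B_i+\Fl'_{j-1}$, so there is a linear form $\xi$ with $\xi(w)=1$ which kills $B_i+\Fl'_{j-1}$ and $e_0$. The idempotent $u\mapsto\xi(u)w$ preserves both flags and splits off $E_{i+1,j}$, a contradiction. Hence $J(A_i)\subset J(B_i)$. The two sets are therefore equal, and $\dim A_i=\dim B_i=i$.

In particular $A_0=0$. So $\Fl_1$ is spanned by a vector $e_0+w_0$ with $w_0\in W$, and we have $\Fl_{i+1}=\Fl_1+A_i$ and $B_i=A_{i-1}+Fw_0$. For $1\leq i\leq n$, let $j_i$ be the element of
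$$J(A_i)\setminus J(A_{i-1})=J(A_{i-1}+Fw_0)\setminus J(A_{i-1}).$$
It is the least $j$ with $w_0\in A_{i-1}+\Fl'_j$. Thus the $j_i$ are distinct and nonincreasing, which forces $j_i=n+1-i$. This says that the flags $A_\bullet$ and $\Fl'$ are opposite, and that $w_0$ has a nonzero component $b_i$ in each line $A_i\cap\Fl'_{n+1-i}$. So $x$ has the form \eqref{normal}.
\end{proof}

The variety of complete configurations has dimension $n^2$, so $\Omega\cong\GL_n$ is open in it. In particular the diagonal $G_n$ is spherical in $G_{n+1}\times G_n$.

Now let $\pi=\tau_1\times\dots\times\tau_a$ and $\pi'=\tau'_1\times\dots\times\tau'_b$ be standard representations of $G_{n+1}$ and $G_n$, with $r$ supersingular blocks in all. From now on, configurations have graded pieces of the sizes of these blocks. The group $S_x$ acts on $\tau_i$ through $\gr_i\Fl$ and on $\tau'_j$ through $\gr_j\Fl'$. Let $T_x$ be the tensor product of all the blocks and of the character $\delta$ of Proposition \ref{shapiro}. The representation $\pi\otimes\pi'$ of $G_n$ has a finite filtration indexed by the orbits, and the $i$-th homology of the piece belonging to $x$ is
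\begin{equation}\label{piece}
H_{i-f(n^2-\dim S_x)}(S_x,T_x).
\end{equation}

For a supersingular block $s$, of $\pi$ or of $\pi'$, let $\gr_s$ be the corresponding plane. Put $Y_x=\prod_s\PP(\gr_s)$. As in the proof of Theorem \ref{finite}, the group $S_x$ has a dense orbit on $Y_x$. Let $\bar U$ and $U_0$ be the image and the kernel of $U_x\to\prod_s\GL(\gr_s)$. The group $U_0$ acts trivially on $T_x$, so we may replace $S_x$ by $S_x/U_0=M_x\ltimes\bar U$ when computing homology. The projection $N_s$ of $\bar U$ to $\GL(\gr_s)$ has dimension at most one, and is normalized by $S_x$.

Call $x$ \emph{degenerate} if $\bar U$ contains a nontrivial $N_s$. In that case $N_s$ is normal and acts only on the block $s$, so $H_*(S_x,T_x)=0$ by Theorem \ref{tensor}.

Call $(i,j)$ a \emph{link}, joining $\tau_i$ and $\tau'_j$, if $m_{ij}>0$. The link is \emph{central} if both blocks are characters or if $m_{ij}\geq2$. In these cases the centre of $\GL_{m_{ij}}$ acts trivially on $Y_x$, and acts on $T_x$ by a character.

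\begin{lemma}\label{product}
Suppose that $x$ is not degenerate. Then every supersingular block belongs to exactly one link. The group $S_x/U_0$ is a direct product over the links, and $T_x$ is an external tensor product. The factor belonging to $(i,j)$ is as follows.
\begin{enumerate}
\item For a central link it is $\GL_{m_{ij}}$, acting on the tensor product of a character and of at most two supersingular representations.
\item For a noncentral link with one supersingular block $\tau$ it is $P_1$, acting on $\tau\otimes\eta$ for a character $\eta$.
\item For a noncentral link with two supersingular blocks it is $P_2$, acting on $\tau_i\otimes\tau'_j\otimes\eta$. Up to a power of $\varepsilon$, the character $\eta$ is $1$ or $(\omega_{\tau_i}\omega_{\tau'_j})^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a supersingular $\tau_i$ belongs to links $(i,j)$ and $(i,j')$ with $j'<j$. There is a nonzero morphism $u:E_{ij}\to E_{ij'}$. The subgroup $1+Fu$ of $U_x$ acts nontrivially on $\gr_i\Fl$ and trivially on all the other graded pieces, so $x$ is degenerate. The same argument applies to the $\tau'_j$. Thus a supersingular block $s$ belongs to at most one link.

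If that link has $m_{ij}=2$, then $N_s$ is normalized by $\GL(\gr_s)$ and so is trivial. If it has $m_{ij}=1$, then $M_x$ acts on $N_s$ by $t^{\pm1}$, where $t$ is the coordinate of the link. If $s$ belongs to no link, $M_x$ acts trivially on $\gr_s$. Decomposing the vector space $\bar U\subset\prod_sN_s$ by weights, we see that it is the direct sum of a part $\bar U_{ij}$ for each link and of a part supported on the blocks without a link.

This last part has a dense orbit on the product of the corresponding projective lines, so it contains each of the corresponding groups $N_s$, and these are nontrivial. Since $x$ is not degenerate, there are no such blocks. Hence $S_x/U_0=\prod(\GL_{m_{ij}}\ltimes\bar U_{ij})$. The character blocks and $\delta$ contribute a character of $M_x$, so $T_x$ decomposes in the same way.

In cases (1) and (2) we have $\bar U_{ij}=0$. In case (3), $\bar U_{ij}$ is nonzero, because $\Gm$ has no dense orbit on $\PP^1\times\PP^1$. It is therefore a line which maps isomorphically to both groups $N_s$. If its weight is $t$, then in suitable bases the group is $P_2$. If its weight is $t^{-1}$, then in suitable bases $\bar U_{ij}=N^-$ and $t$ acts on both planes by $\mathrm{diag}(1,t)=t\cdot\mathrm{diag}(t^{-1},1)$. Taking $t^{-1}$ as the coordinate, we get $P_2$ with the extra twist $(\omega_{\tau_i}\omega_{\tau'_j})^{-1}$.
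\end{proof}

\begin{lemma}\label{good}
The following conditions are equivalent.
\begin{enumerate}
\item The configuration $x$ is not degenerate and has no central link.
\item All character blocks have size one, and $x$ has a refinement in $\Omega(F)$.
\end{enumerate}
When they hold, $U_0=1$ and $\dim S_x=r$.
\end{lemma}

\begin{proof}
Assume (1). The group $P_c$ acts freely at the points $(y_1,\dots,y_c)$ with finite coordinates and $\sum y_i\neq0$. By Lemma \ref{product} there is thus a rational point $y\in Y_x$ with stabilizer $U_0$. Every complete refinement of $(x,y)$ over $\overline F$ has unipotent stabilizer, and so lies in $\Omega$. These refinements form the product of the flag varieties of the character blocks. This variety is projective and $\Omega$ is affine, so it is a point. This proves (2) and shows that $U_0=1$. Lemma \ref{product} then gives $\dim S_x=r$.

Assume (2). Then $Y_x$ is the variety of complete refinements of $x$, and some $y\in Y_x$ has trivial stabilizer. So $S_x$ acts faithfully on $Y_x$. Hence $U_0=1$ and there is no central link. Suppose that $S_x$ contains a nontrivial $N_s$. Let $y'$ be obtained from $y$ by replacing the coordinate $y_s$ by the fixed point of $N_s$. The group $N_s$ is transitive on the other points of $\PP(\gr_s)$, among which is $y_s$. So if $g$ fixes $y'$, then $gy=uy$ for some $u\in N_s$, whence $g=u$. The stabilizer of $y'$ is therefore $N_s$, contrary to Lemma \ref{open}.
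\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{herzig} we may assume that $\pi$ and $\sigma$ are standard. Put $\pi'=\sigma^\dagger$, as in Proposition \ref{kohl}. Finite dimensionality follows from Theorem \ref{finite} for $G_n\subset G_{n+1}\times G_n$.

Suppose that $G_n$ has no element of order $p$. By Proposition \ref{easy}(3), the homology of any representation of $G_n$, or of one of the subgroups $\GL_{m_{ij}}$, vanishes in large degrees. We may therefore add up the Euler--Poincar\'e characteristics of the pieces \eqref{piece}.

A degenerate $x$ contributes nothing. If $x$ is not degenerate but has a central link, the corresponding factor in Lemma \ref{product} has finite homology, by Proposition \ref{easy}(2) or Lemma \ref{reductive}(2). Its Euler--Poincar\'e characteristic is zero by Lemma \ref{centre}, and then so is that of the product.

By Lemma \ref{good}, no orbit remains if $d(\pi)d(\pi')=0$, and otherwise exactly one remains. For this one, Theorem \ref{tensor} gives $\chi(S_x,T_x)=(-2)^r$. Since $f=1$ whenever $r>0$, it contributes
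$$(-1)^{f(n^2-r)}(-2)^r=(-1)^{fn^2}2^r.$$
In all cases, then, $\chi(G_n,\pi\otimes\pi')=(-1)^{fn^2}d(\pi)d(\sigma)$. When this is nonzero, the shift in Proposition \ref{kohl} is $fn(n-1)/2$, and the formula follows.
\end{proof}

\section{Vanishing for representations in general position}

For generic complex representations only degree zero survives \cite{CS}. In characteristic $p$ there is again a single degree, but it is the dimension of the flag manifold of $G_{n+1}$ over $\Q_p$. No hypothesis on torsion is needed here.

\begin{thm}\label{vanishing}
Let $\pi=\tau_1\times\dots\times\tau_a$ and $\sigma=\sigma_1\times\dots\times\sigma_b$ be standard representations of $G_{n+1}$ and $G_n$, all of whose character blocks have size one. Suppose that $\omega_{\tau_i}/\omega_{\sigma_j}$ is not a power of $\varepsilon$ whenever $\tau_i$ and $\sigma_j$ have the same size. Then
$$\dim\Ext^i_{G_n}(\pi,\sigma)=\begin{cases}d(\pi)d(\sigma)&\text{if }i=fn(n+1)/2,\\0&\text{otherwise.}\end{cases}$$
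\end{thm}

\begin{proof}
Use the notation of Section \ref{branching}, with $\pi'=\sigma^\dagger$. The hypothesis says that $\omega_{\tau_i}\omega_{\tau'_j}$ is not a power of $\varepsilon$ for blocks of the same size. A central link now joins two characters of $G_1$, or else joins two supersingular blocks and has $m_{ij}=2$. In both cases the centre of $\GL_{m_{ij}}$ acts by $\omega_{\tau_i}\omega_{\tau'_j}$ times a power of $\varepsilon$, which is nontrivial. By Proposition \ref{formal}(4) and Lemmas \ref{product} and \ref{good}, the groups \eqref{piece} vanish for every orbit except the one with a refinement in $\Omega(F)$.

For that orbit we apply Theorem \ref{tensor} to each link. For a factor $P_1$, the Galois representation $V_\tau\otimes\eta$ is irreducible of dimension two, so its $H^0$ and $H^2$ vanish. For a factor $P_2$, suppose that $H^0$ or $H^2$ of $V_{\tau_i}\otimes V_{\tau'_j}\otimes\eta$ is nonzero. By irreducibility and Tate duality, $V_{\tau_i}\otimes\eta$ is then isomorphic to $V_{\tau'_j}^*$ or to $V_{\tau'_j}^*\otimes\varepsilon$. Taking determinants, we find that $\omega_{\tau_i}\omega_{\tau'_j}\eta^2$ is a power of $\varepsilon$. By Lemma \ref{product}(3) this contradicts the hypothesis.

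So each factor $P_c$ has homology only in degree $c$, of dimension $2^c$. Thus $H_*(S_x,T_x)$ lies in degree $r=\dim S_x$ and has dimension $2^r$. By \eqref{piece}, $H_*(G_n,\pi\otimes\pi')$ lies in degree $fn^2$, and Proposition \ref{kohl} finishes the proof.
\end{proof}

\begin{remark}
For example, let $\tau$ and $\sigma$ be supersingular representations of $\GL_2(\Q_p)$ with $\omega_\tau(p)\neq\omega_\sigma(p)$, and let $\eta$ be any character of $\Q_p^\times$. Then $\Ext^i_{\GL_2(\Q_p)}(\tau\times\eta,\sigma)$ has dimension $4$ for $i=3$, and is zero otherwise.
\end{remark}

\section{Unitary Banach representations}

Let $E$ be a finite extension of $\Q_p$, with ring of integers $\OO$ and uniformizer $\varpi$. Let $\Pi$ and $\Sigma$ be admissible unitary Banach representations of $G_{n+1}$ and $G_n$ over $E$, with invariant unit balls $\Pi^0$ and $\Sigma^0$. Following \cite{CW}, put
$$\Ext^i_{G_n}(\Pi,\Sigma)=\Big(\varprojlim_m\Ext^i_{G_n}(\Pi^0/\varpi^m,\Sigma^0/\varpi^m)\Big)[1/p],$$
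where the $m$-th term is computed in smooth representations over $\OO/\varpi^m$. Let $\pi$ and $\sigma$ be the reductions of the unit balls, with scalars extended to $k$. We assume that they lie in $\CC(G_{n+1})$ and $\CC(G_n)$. This holds for the continuous parabolic inductions of unitary characters and of the representations of $\GL_2(\Q_p)$ given by the $p$-adic Langlands correspondence, and for their subquotients.

\begin{cor}\label{banach}
Suppose that $G_n$ has no element of order $p$. Then $\bigoplus_i\Ext^i_{G_n}(\Pi,\Sigma)$ is finite dimensional over $E$, and
$$\sum_i(-1)^i\dim_E\Ext^i_{G_n}(\Pi,\Sigma)=(-1)^{fn(n+1)/2}\,d(\pi)\,d(\sigma).$$
If $\pi$ and $\sigma$ are successive extensions of standard representations, and each pair of these satisfies the hypotheses of Theorem \ref{vanishing}, then only the degree $fn(n+1)/2$ occurs.
\end{cor}

\begin{proof}
After enlarging $E$, all the blocks involved are defined over its residue field. Homology commutes with extension of scalars, so Theorems \ref{main} and \ref{vanishing} hold over that field as well.

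Let $J^\bullet$ be an injective resolution of $\Sigma/\Sigma^0$ in the category of smooth representations of $G_n$ on torsion $\OO$-modules. The modules $\Sigma/\Sigma^0$ and $J^i$ are divisible. Hence $J^\bullet[\varpi^m]$ is an injective resolution of $\Sigma^0/\varpi^m$ over $\OO/\varpi^m$. Put $C=\Hom_{G_n}(\Pi/\Pi^0,J^\bullet)$. Since $\Pi/\Pi^0$ is divisible, $C$ is a complex of torsion-free, $\varpi$-adically complete modules, and $C/\varpi^m$ computes $\Ext^*_{G_n}(\Pi^0/\varpi^m,\Sigma^0/\varpi^m)$.

The total cohomology of $C/\varpi$ is finite dimensional. So $C$ is quasi-isomorphic to a bounded complex of finite free $\OO$-modules, of rank $\dim H^i(C/\varpi)$ in degree $i$. In particular $H^i(C)=\varprojlim_mH^i(C/\varpi^m)$, and both assertions follow.
\end{proof}

Our treatment of supersingular blocks rests on \eqref{kirillov} and \eqref{chains}, which are special to $\GL_2(\Q_p)$. The first case that it leaves open is the following.

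\begin{question}
Let $\pi$ be a supersingular representation of $\GL_3(\Q_p)$ which occurs in the mod $p$ cohomology of a definite unitary group, and let $\sigma$ be an irreducible admissible representation of $\GL_2(\Q_p)$. Are the spaces $\Ext^i_{\GL_2(\Q_p)}(\pi,\sigma)$ finite dimensional?
\end{question}

\end{document}
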